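# Sharp stability of the magnetic isoperimetric inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every constant magnetic field, the disk minimizes the lowest Dirichlet eigenvalue of the magnetic Laplacian among planar sets of given torsional rigidity. From this we deduce a quantitative form of Erdős' isoperimetric inequality with explicit constants, whose dependence on both the asymmetry and the field strength is optimal. For the Fraenkel asymmetry the remainder is quadratic. For the interior deficiency it is quadratic up to a logarithm, and the logarithm cannot be removed.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be open with $0<|\Omega|=\pi R^2<\infty$. Let $B\ge0$ and $\alpha=\frac B2(-x_2,x_1)$, and put
$$
\lambda(B,\Omega)=\inf_{0\ne f\in C_c^\infty(\Omega)}\frac{\int|(-i\nabla-\alpha)f|^2}{\int|f|^2},\qquad b=BR^2 .
$$
Write $D_r$ for the disk of radius $r$ centered at $0$. Erdős [E] proved that $\lambda(B,\Omega)\ge\lambda(B,D_R)$. Since $\lambda(B,D_R)>B$, we may measure the deficit by
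$$
\mathcal D(B,\Omega)=\log\frac{\lambda(B,\Omega)-B}{\lambda(B,D_R)-B}.
$$
The Fraenkel asymmetry and the interior deficiency are
$$
\mathcal A_F(\Omega)=\inf_{x}\frac{|\Omega\,\triangle\,(x+D_R)|}{2|\Omega|},\qquad \mathcal A_I(\Omega)=1-\frac{\operatorname{inradius}(\Omega)}R .
$$

### Previous results

Ghanta, Junge and Morin [GJM] proved, for smooth bounded domains, that
$$
\lambda(B,\Omega)\ge\lambda(B,D_R)\big(1+c\,e^{-5b/6}\mathcal A^{10/3}\big).\tag{1}
$$
Here $\mathcal A=\mathcal A_F$, or $\mathcal A=\mathcal A_I$ if $\Omega$ is simply connected. For $b\le1/\pi$ they obtained the remainder $c\mathcal A^3$. They expected the correct exponent to be $2$. For bounded simply connected domains and large $b$, Lotoreichik and Morin [LM, proof of Theorem 1] showed that $\mathcal D\ge c\,b\,\mathcal A_F^3-C\log b$.

For $B=0$, the sharp remainder $c\mathcal A_F^2$ is due to Brasco, De Philippis and Velichkov [BDV]. Guerra, Machado and Ramos [GMR] recently obtained it with a computable constant. For the interior deficiency and $B=0$, Hansen and Nadirashvili [HN] obtained the remainder $\mathcal A_I^3/250$; see also the survey [BD].

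### New results

Throughout, $G(\Omega)$ denotes either of the two quantities
$$
G=\mathcal A_F^2\quad(\Omega\text{ arbitrary}),\qquad G=\frac{\mathcal A_I^2}{\log(e/\mathcal A_I)}\quad(\Omega\text{ a simply connected domain}),
$$
with $G=0$ when the asymmetry vanishes. No regularity of $\Omega$ is assumed.

**Theorem 1 (stability).** For every $B\ge0$,
$$
\lambda(B,\Omega)-B\ \ge\ \big(\lambda(B,D_R)-B\big)\exp\Big(\frac{1+b}{4000}\,G(\Omega)\Big).\tag{2}
$$
Consequently,
$$
\lambda(B,\Omega)\ \ge\ \lambda(B,D_R)\Big(1+\frac{(1+b)^2e^{-b/2}}{20000}\,G(\Omega)\Big).\tag{3}
$$

Since $G\ge\mathcal A^3$, inequality (3) contains both estimates of [GJM]. Only the numerical constants in it can be improved.

**Theorem 2 (optimality).** For either choice of $G$ there are smooth bounded simply connected domains $\Omega_n$ of area $\pi R^2$, with $0<G(\Omega_n)\to0$, and a universal constant $C$, such that
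$$
\mathcal D(B,\Omega_n)\le C(1+b)\,G(\Omega_n)\qquad\text{for all }n\text{ and all }B\ge0 .
$$
The best coefficient of $G$ in (3) is comparable to $(1+b)^2e^{-b/2}$, uniformly in $b\ge0$. For every $B\ge0$, the inequality $\lambda(B,\Omega)\ge\lambda(B,D_R)(1+c\mathcal A_I^2)$ fails in the class of simply connected domains, for every $c>0$.

Thus the exponent $2$ expected in [GJM] is correct for $\mathcal A_F$ and fails by exactly one logarithm for $\mathcal A_I$. The main tool is the following strengthening of Erdős' inequality. Let
$$
T(\Omega)=\sup_{\varphi\in H^1_0(\Omega;\mathbb R)}\int(2\varphi-|\nabla\varphi|^2)=\int_\Omega u
$$
be the torsional rigidity, where the torsion function $u\in H^1_0(\Omega)$ solves $-\Delta u=1$. Note that $T(D_r)=\pi r^4/8$.

**Theorem 3 (magnetic Kohler-Jobin inequality).** If $T(D_\rho)=T(\Omega)$, then
$$
\lambda(B,\Omega)\ge\lambda(B,D_\rho)\qquad\text{for every }B\ge0 .
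$$

For $B=0$ this is Kohler-Jobin's theorem [KJ].

For simply connected domains we also obtain a two-sided estimate. Let $a$ be the maximal conformal radius of $\Omega$, that is, the maximum of $|F'(0)|$ over conformal bijections $F:D_1\to\Omega$. Put $\eta=1-a^2/R^2$.

**Theorem 4.** For every simply connected domain $\Omega$ and every $B\ge0$,
$$
\frac{1+b}{630}\,\eta\ \le\ \mathcal D(B,\Omega)\ \le\ \frac b2\,\eta+7\log\frac1{1-\eta}.
$$

In particular, $\mathcal D$ is comparable to $(1+b)\eta$ whenever $\eta\le\frac12$.

The strategy of combining a Kohler-Jobin inequality with stability for the torsional rigidity comes from [BDV]. Other borrowed ideas are credited where they are used.

## 2. The radial problem

Fix $B\ge0$. For $S>0$, let $B+E(S)$ be the lowest Dirichlet eigenvalue of $-\Delta+B^2|x|^2/4$ on $D_{2\sqrt S}$. It is simple and depends smoothly on $S$, and its eigenfunction is positive and radial.

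Write this eigenfunction as $e^{-Bs}p(s)$, where $s=|x|^2/4$ and $p(0)=1$. On radial functions $\Delta=\partial_s s\partial_s$. Hence, with $E=E(S)$,
$$
sp''+(1-2Bs)p'+Ep=0,\qquad p>0\text{ on }[0,S),\qquad p(S)=0 .\tag{4}
$$
The solution regular at $0$ is the entire function $\sum c_ns^n$, where
$$
c_0=1,\qquad c_{n+1}=\frac{2Bn-E}{(n+1)^2}\,c_n .\tag{5}
$$
Set
$$
M=e^{-2Bs}p^2,\qquad N=se^{-2Bs}p'^2,\qquad w=-p'/p .
$$
Equation (4) says that $-(se^{-2Bs}p')'=Ee^{-2Bs}p$. Therefore
$$
\int_0^SN=E\int_0^SM,\qquad -se^{-2Bs}p'(s)=E\int_0^se^{-2By}p(y)\,dy .\tag{6}
$$
In particular $E>0$ and $p'<0$ on $[0,S]$.

**Lemma 5.**

(a) $w(0)=E$, the function $w$ is increasing on $[0,S)$, and $(sw)'=s(w^2+2Bw)+E$.

(b) The function $y\mapsto p(S-y)/y^3$ is nonincreasing on $(0,S]$.

(c) $-\dfrac d{dS}\log E(S)\ge\max\{1/S,\,B\}$.

(d) With $b=4BS$,
$$
\tfrac15(1+b)e^{-b/2}\le \frac E{B+E}\le32(1+b)e^{-b/2}.
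$$

*Proof.* (a) The equation for $w$ and the value $w(0)$ follow from (4). Differentiating the equation gives
$$
sw''+2w'=w^2+2Bw+2s(w+B)w' .
$$
Thus $w'(0)>0$. At a first zero of $w'$ we would have $w''>0$, which is impossible.

(b) By (a), $(1/(sw))'\le-1/s$. Integrating over $(s,S)$ gives
$$
w(s)\le\frac1{s\log(S/s)}\le\frac{S}{s(S-s)} .
$$
So $w(s)\le3/(S-s)$ for $s\ge S/3$. For $s\le S/3$ the same bound holds, because $w(s)\le w(S/3)\le3/(S\log3)$. This bound is equivalent to (b).

Before proving (c) and (d), let $\bar p(s)$ be the average of $p$ over $[0,s]$ with weight $e^{-2By}$. By (6),
$$
-p'(s)=E\,\frac{e^{2Bs}-1}{2Bs}\,\bar p(s),\qquad N(s)=E^2s\Big(\frac{\sinh Bs}{Bs}\Big)^2\bar p(s)^2,\tag{7}
$$
where the quotients equal $1$ if $B=0$. Both $p$ and the weight are nonincreasing. Chebyshev's integral inequality and (b) therefore give
$$
1\ge\bar p(s)\ge\frac1s\int_0^sp\ge\frac1S\int_0^Sp\ge\frac14 .\tag{8}
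$$

(c) Hadamard's formula gives $E'(S)=-N(S)/\int_0^SM$. Hence $-E'/E=N(S)/\int_0^SN$. By (4),
$$
(sN)'=2BsN-Ese^{-2Bs}(p^2)' .\tag{9}
$$
Integrate (9), integrate the last term by parts, and use (6). This gives
$$
SN(S)=\int_0^SN+2B\int_0^Ss\,(N-EM)\,ds .
$$
The function $N-EM=(sw^2-E)M$ has integral zero. By (a), it changes sign once, from negative to positive. So the last integral is nonnegative, and $-E'/E\ge1/S$.

It remains to prove $-E'/E\ge B$ when $BS>1$. The function $1-2Bs$ solves (4) on $[0,1/(2B)]$ with $E=2B$. Thus $E(S)\le E(1/(2B))=2B$. By (5), $c_n\le0$ for all $n\ge1$. So $p$ is concave, $p\ge1-s/S$, and (8) improves to $\bar p\ge\frac12$.

Let $\kappa$ be the value at $S/2$ of the increasing function $E^2(\sinh (Bs)/Bs)^2$. By (7), $N\le\kappa s$ on $[0,S/2]$ and $N\ge\kappa s/4$ on $[S/2,S]$. Hence
$$
\int_0^S\Big(s-\frac S2\Big)N\,ds\ge\kappa S^3\Big(\frac14\cdot\frac5{48}-\frac1{48}\Big)>0 .
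$$
Since $(p^2)'\le0$, identity (9) now gives $SN(S)\ge2B\int sN\ge BS\int N$, as required.

(d) Put $x=2BS=b/2$ and
$$
\Psi(x)=\int_0^1\frac{e^{xy}-1}{xy}\,dy=\sum_{n\ge0}\frac{x^n}{(n+1)^2\,n!}.
$$
Integrating the first formula in (7) and using (8), we get $1\le ES\,\Psi(x)\le4$.

The coefficients of $x^n/n!$ in $(1+2x)^2\Psi(x)$ are $1$ for $n=0$, $\frac{17}4$ for $n=1$, and $\frac1{(n+1)^2}+\frac4n+\frac{4n}{n-1}$ for $n\ge2$. All of them lie in $[1,11]$. Therefore
$$
\tfrac4{11}(1+b)^2e^{-b/2}\le4SE\le16(1+b)^2e^{-b/2}.\tag{10}
$$
Now $(B+E)/E=1+b/(4SE)$. By (10) and the inequality $1+b\le2e^{b/2}$, this is at most $5e^{b/2}/(1+b)$. For $b\ge1$ it is at least $e^{b/2}/(32(1+b))$, again by (10). For $b\le1$ it is at least $1\ge e^{b/2}/(1+b)$. ∎

## 3. Proof of Theorem 3

We first fix notation for level sets. Let $v\ge0$ be a nonzero, compactly supported Lipschitz function on $\mathbb R^2$ that is smooth on $\{v>0\}$. Put $t_*=\max v$ and $\mu(t)=|\{v>t\}|$. By Sard's theorem, the regular values form an open subset of full measure of $(0,t_*)$.

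At a regular value $t$, let $P(t)$ be the length of $\{v=t\}$ and let $\gamma(t)=\int_{\{v=t\}}|\nabla v|$. There $-\mu'(t)=\int_{\{v=t\}}|\nabla v|^{-1}$. The Cauchy–Schwarz and isoperimetric inequalities give
$$
-\mu'\gamma\ge P^2\ge4\pi\mu .\tag{11}
$$

Now let $0\neq f\in C_c^\infty(\Omega)$ and take $v=|f|$. Step 1 is Erdős' level-set estimate [E], and Step 2 uses Kohler-Jobin's modified torsional rigidity [KJ]. The new ingredient is the identity in Step 3.

**Step 1: the energy.** On $\{v>0\}$, the real vector field $W=\alpha-\operatorname{Im}(\nabla f/f)$ is smooth and has curl $B$. Moreover,
$$
|(-i\nabla-\alpha)f|^2=|\nabla v|^2+v^2|W|^2 .
$$
For a regular value $t$, apply Stokes' theorem on $\{v>t\}$ and then Cauchy–Schwarz:
$$
B^2\mu(t)^2\le\Big(\int_{\{v=t\}}|W|\Big)^2\le\gamma(t)\int_{\{v=t\}}\frac{|W|^2}{|\nabla v|}.
$$
The coarea and layer-cake formulas now give
$$
\int|(-i\nabla-\alpha)f|^2\ge\int_0^{t_*}\Big(\gamma+\frac{B^2t^2\mu^2}\gamma\Big)dt,\qquad\int|f|^2=\int_0^{t_*}2t\mu\,dt .\tag{12}
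$$

**Step 2: the modified torsional rigidity.** Define $\tau(t)=\int_t^{t_*}\mu^2/\gamma$. By (11), $\mu^2/\gamma\le-(\mu^2)'/(8\pi)$ almost everywhere. Since $\mu$ is nonincreasing, $\tau$ is finite and absolutely continuous on $[0,t_*]$, and
$$
8\pi\tau(t)\le\mu(t)^2.\tag{13}
$$

We also have $\tau(0)\le T(\Omega)$. To see this, let $0\le\chi\le1$ be continuous with compact support in the set of regular values, and set $\varphi=\int_0^{v}\chi\mu/\gamma\,dt$. Then $\varphi\in H_0^1(\Omega)$, and
$$
T(\Omega)\ge\int(2\varphi-|\nabla\varphi|^2)=\int_0^{t_*}(2\chi-\chi^2)\frac{\mu^2}\gamma\,dt .
$$
Now let $\chi\uparrow1$ on the regular values.

**Step 3: a calibration identity.** Note that $T(\Omega)=2\pi(\rho^2/4)^2$. Fix $S>\rho^2/4$, and let $E$ and $w$ be as in Section 2 for this $S$. Define $s(t)\ge0$ by $\tau(t)=2\pi s(t)^2$. By Step 2,
$$
s(t)\le\rho^2/4<S,\qquad \mu(t)\ge4\pi s(t).
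$$
Define $k$ on $[0,T(\Omega)]$ by
$$
k(2\pi s^2)=4\pi s\,\big(w(s)-E\big).
$$
By Lemma 5(a), $k$ is $C^1$, with $k(0)=0$ and $k'(2\pi s^2)=w(s)^2+2Bw(s)$.

Hence $t^2k(\tau(t))$ is absolutely continuous and vanishes at $t=0$ and at $t=t_*$. Writing $s=s(t)$ and $w=w(s(t))$, its derivative is
$$
8\pi ts(w-E)-\frac{t^2\mu^2}{\gamma}(w^2+2Bw).
$$
Expanding the square on the right below, we obtain for almost every $t$
$$
\begin{aligned}
\gamma+\frac{B^2t^2\mu^2}{\gamma}&-2(B+E)t\mu-\frac d{dt}\big[t^2k(\tau(t))\big]\\
&=\frac{\big(\gamma-t\mu(w+B)\big)^2}{\gamma}+2t\,(w-E)\,(\mu-4\pi s).
\end{aligned}
$$
The right side is nonnegative, because $w\ge w(0)=E$ and $\mu\ge4\pi s$. Integrating in $t$ and using (12), we get $\lambda(B,\Omega)\ge B+E(S)$. Letting $S\downarrow\rho^2/4$ gives
$$
\lambda(B,\Omega)\ge B+E(\rho^2/4).\tag{14}
$$

On real functions, the magnetic quadratic form coincides with that of $-\Delta+B^2|x|^2/4$. Hence $\lambda(B,D_r)\le B+E(r^2/4)$. Together with (14) for $\Omega=D_r$, this shows that
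$$
\lambda(B,D_r)=B+E(r^2/4)\qquad(r>0).\tag{15}
$$
Theorem 3 follows from (14) and (15). ∎

## 4. Stability for the torsional rigidity

The Saint-Venant deficit is
$$
\delta(\Omega)=1-\frac{8\pi T(\Omega)}{|\Omega|^2}.
$$
It is scale invariant, and it is nonnegative by the Saint-Venant inequality.

**Proposition 6.** For either choice of $G$ we have $G(\Omega)\le400\,\delta(\Omega)$.

For $\mathcal A_F$, this inequality with some universal constant is due to [BDV], and with a computable one to [GMR]. We give a planar proof that also treats $\mathcal A_I$ and produces a numerical constant.

### 4.1 Simply connected domains

**Lemma 7.** If $\Omega$ is a simply connected domain, then
$$
\eta\le63\,\delta,\qquad \frac{\mathcal A_I^2}{\log(e/\mathcal A_I)}\le6\eta,\qquad\mathcal A_F\le10\sqrt\delta .
$$

*Proof.* **A series inequality.** Let $F(z)=\sum_{n\ge1}a_nz^n$ map $D_1$ conformally onto a translate of $\Omega$, so that $|\Omega|=\pi\sum n|a_n|^2$. We claim that
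$$
\frac{|\Omega|^2}{\pi^2}-\frac{8T(\Omega)}\pi\ge2\sum_{k,l\ge2}|a_1a_{k+l-1}-a_ka_l|^2 .\tag{16}
$$
We follow Davenport's proof of the Saint-Venant inequality [PS] and keep a remainder; see [W, §14] for a related Hankel-matrix formula. The area and $T$ are continuous under increasing unions. By considering $F(rz)$, $r\uparrow1$, and using Fatou's lemma, we may assume that $F$ is univalent near $\overline{D_1}$.

Since $-\Delta(u\circ F)=|F'|^2$, we have
$$
u(F(re^{i\phi}))=\frac14\sum_{k,m}a_k\bar a_m\big(r^{|k-m|}-r^{k+m}\big)e^{i(k-m)\phi}.\tag{17}
$$
Multiplying by $|F'|^2$ and integrating gives
$$
T=\frac\pi4\sum_{k+l=m+n}\Big(\min(l,n)-\frac{ln}{k+l}\Big)a_ka_l\bar a_m\bar a_n=\frac\pi8\sum_{k+l=m+n}\min(k,l,m,n)\,a_ka_l\bar a_m\bar a_n .
$$
The second equality follows by averaging over $k\leftrightarrow l$ and $m\leftrightarrow n$.

Put $z_{\nu,k}=a_ka_{\nu-k}$. Using $\sum_{j=1}^{\min(k,l)}(k+l-2j+1)=kl$ for the second formula below, we obtain
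$$
\frac{8T}\pi=\sum_\nu\sum_{1\le j\le\nu/2}\Big|\sum_{k=j}^{\nu-j}z_{\nu,k}\Big|^2,\qquad
\frac{|\Omega|^2}{\pi^2}=\sum_\nu\sum_{1\le j\le\nu/2}(\nu-2j+1)\sum_{k=j}^{\nu-j}|z_{\nu,k}|^2 .
$$
By Lagrange's identity, the left side of (16) equals
$$
\sum_{\nu,j}\ \sum_{j\le k<k'\le\nu-j}|z_{\nu,k}-z_{\nu,k'}|^2 .
$$
Keeping only the terms with $j=1$ and exactly one of $k,k'$ in $\{1,\nu-1\}$ proves (16).

**Normalization.** Scale so that $R=1$. Since $F'\in L^2(D_1)$, the mean value inequality shows that $(1-|z|^2)|F'(z)|\to0$ as $|z|\to1$. So the maximal conformal radius is attained. After translating $\Omega$, we may choose $F:D_1\to\Omega$ with
$$
F(0)=0,\qquad a_1=a,\qquad(1-|z|^2)|F'(z)|\le a .
$$
Maximality at $z=0$ forces $a_2=0$. Thus $\eta=\sum_{n\ge3}n|a_n|^2$. Put
$$
\sigma=\sum_{n\ge3}|a_n|^2\le\eta/3,\qquad X=\sum_{n\ge3}(n-2)|a_n|^2=\eta-2\sigma .
$$

**The bound on $\eta$.** The terms with $k=2$ in (16) give $a^2\sigma\le\delta/2$. The triangle inequality in $\ell^2$, applied to (16), gives
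$$
a\sqrt X\le\sqrt{\delta/2}+\sigma\le\sqrt{\delta/2}\;\frac{a+\sqrt\sigma}a .
$$
Since $(a+\sqrt\sigma)^2\le\frac43(a^2+3\sigma)\le\frac43$, we obtain
$$
\eta=X+2\sigma\le\Big(\frac2{3a^4}+\frac1{a^2}\Big)\delta .\tag{18}
$$
If $a^2\ge\frac19$, this gives $\eta\le63\delta$.

If $a^2<\frac19$, we use the Hardy inequality
$$
\int_{D_1}\frac{\psi^2}{(1-|z|^2)^2}\le\int_{D_1}|\nabla\psi|^2,\qquad\psi\in C_c^\infty(D_1).
$$
It holds because $\sqrt{1-|z|^2}$ is a positive supersolution of $-\Delta-(1-|z|^2)^{-2}$. Since $|F'|\le a/(1-|z|^2)$, it implies $\int_\Omega\varphi^2\le a^2\int_\Omega|\nabla\varphi|^2$ on $H^1_0(\Omega)$. Hence $T\le\sup_\varphi\int(2\varphi-a^{-2}\varphi^2)\le\pi a^2$. So $\delta\ge1-8a^2>\frac19\ge\eta/9$.

**The bound on $\mathcal A_I$.** We may assume that $\eta>0$ and $\mathcal A_I>0$. Let $g=F-az$. On the circle $|z|=a$, Cauchy–Schwarz gives
$$
|g|^2\le\eta\sum_{n\ge1}\frac{a^{2n}}n=\eta\log\frac1\eta .
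$$
So $F(D_a)$ contains $0$, and every point of its boundary has modulus at least $1-\eta-\sqrt{\eta\log(1/\eta)}$. Consequently
$$
\mathcal A_I^2\le\big(\eta+\sqrt{\eta\log(1/\eta)}\big)^2\le2\eta\log(e/\eta).
$$
Put $\ell=\log(e/\mathcal A_I)\ge1$ and $\eta_0=\mathcal A_I^2/(6\ell)$. Then $\log(e/\eta_0)=2\ell-1+\log6+\log\ell<3\ell$, so $2\eta_0\log(e/\eta_0)<\mathcal A_I^2$. The function $x\log(e/x)$ increases on $(0,1]$, so $\eta\ge\eta_0$.

**The bound on $\mathcal A_F$.** We may assume $\delta\le1/100$. Then $\eta\le0.63$, so $a^2\ge\frac13$, and (18) gives $\eta\le9\delta$. Hence $a^2\ge0.9$, and a second use of (18) gives $\eta\le2\delta$.

On $Z=\{z\in D_1:|F(z)|\ge1\}$ we have $|g(z)|\ge1-|z|$. Also $\int_0^{2\pi}|g(re^{i\phi})|^2d\phi\le2\pi\sigma$. Thus
$$
|Z|\le2\pi\int_0^1\min\Big\{1,\frac\sigma{(1-r)^2}\Big\}dr\le4\pi\sqrt\sigma .
$$
Therefore
$$
\pi\mathcal A_F\le|\Omega\setminus D_1|=\int_Z|a+g'|^2\le2|Z|+2\pi\eta\le\pi\big(8\sqrt{2\delta/3}+4\delta\big)\le10\pi\sqrt\delta .\qquad∎
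$$

### 4.2 Proof of Proposition 6

For $\mathcal A_I$, the claim follows from Lemma 7, since $6\cdot63<400$. It remains to prove $\mathcal A_F\le20\sqrt\delta$ for arbitrary $\Omega$. We select a level set of the torsion function that is almost simply connected. The underlying level-set estimate is standard; compare [GMR].

By exhaustion and scaling, we may assume that $\Omega$ is smooth and bounded, possibly disconnected, with $|\Omega|=\pi$. It suffices to prove $\mathcal A_F\le20\varepsilon$ whenever $\delta\le\varepsilon^2$ and $0<\varepsilon\le\frac1{20}$.

Use the notation of (11) with $v=u$, and put $\Omega_t=\{u>t\}$. Then $\gamma=\mu$ by the divergence theorem, and $T(\Omega_t)=\int_t^\infty\mu$. Let
$$
\Gamma(t)=\mu(t)^2-8\pi T(\Omega_t).
$$
By (11) and the monotonicity of $\mu$,
$$
\Gamma(t_1)-\Gamma(t_2)\ge2\int_{t_1}^{t_2}(P^2-4\pi\mu)\,dt\ge0\qquad(0\le t_1\le t_2\le t_*).
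$$
Also $\Gamma(0)=\pi^2\delta$, and $\Gamma(t)=0$ for $t\ge t_*$. Hence, for $t\le\varepsilon$,
$$
\mu(t)^2\ge8\pi\big(T(\Omega)-\pi t\big)\ge\pi^2(1-\varepsilon^2-8\varepsilon)>0 .
$$
In particular $t_*>\varepsilon$. By averaging, there is a regular value $t\in(0,\varepsilon)$ at which
$$
P^2-4\pi\mu\le\frac{\pi^2\varepsilon}2,\qquad\Gamma(t)\le\pi^2\varepsilon^2,\qquad\pi-\mu\le\pi(8\varepsilon+\varepsilon^2).
$$

The boundary of $\Omega_t$ consists of finitely many disjoint smooth Jordan curves. Let $U_1,U_2,\dots$ be their interiors, with areas $m_1\ge m_2\ge\cdots$, and put $h=\sum_{i\ge2}m_i$. A point off these curves lies in $\Omega_t$ exactly when it lies in an odd number of the $U_i$. So $|\Omega_t\triangle U_1|\le h$, and in particular $|\mu-m_1|\le h$.

Let $Y=\sqrt{m_1}\sum_{i\ge2}\sqrt{m_i}$, so that $Y\ge\max\{h,\sqrt{m_1h}\}$. The isoperimetric inequality for each curve gives
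$$
P^2\ge4\pi\Big(\sum_i\sqrt{m_i}\Big)^2\ge4\pi(m_1+h+2Y)\ge4\pi\mu+8\pi Y .
$$
Thus $h\le Y\le\pi\varepsilon/16$, and $\mu h\le(m_1+h)h\le2Y^2$.

The set $\Omega_t$ is the disjoint union of the open sets $\Omega_t\cap U_1$ and $\Omega_t\setminus\overline{U_1}$, and the second has area at most $h$. By monotonicity of $T$ and the Saint-Venant inequality, $8\pi T(\Omega_t)\le8\pi T(U_1)+h^2$. Therefore
$$
m_1^2\,\delta(U_1)\le(\mu+h)^2+h^2-8\pi T(\Omega_t)\le\Gamma(t)+6Y^2\le(1.1\,\pi\varepsilon)^2 .
$$
Lemma 7 applied to $U_1$ gives $m_1\mathcal A_F(U_1)\le11\pi\varepsilon$. Moreover, $|\Omega\triangle U_1|\le\pi-\mu+h\le9\pi\varepsilon$. Comparing concentric disks of areas $m_1$ and $\pi$, the triangle inequality gives
$$
\pi\mathcal A_F(\Omega)\le m_1\mathcal A_F(U_1)+|\Omega\triangle U_1|\le20\pi\varepsilon .\qquad∎
$$

## 5. Proof of Theorem 1

Let $S=R^2/4$. The radius $\rho$ in Theorem 3 satisfies $\rho^2/4=S\sqrt{1-\delta}$. By (14), (15) and Lemma 5(c),
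$$
\mathcal D(B,\Omega)\ge\log\frac{E(S\sqrt{1-\delta})}{E(S)}\ge\big(1-\sqrt{1-\delta}\big)\max\Big\{1,\frac b4\Big\}\ge\frac{1+b}{10}\,\delta .\tag{19}
$$
Proposition 6 now gives (2). Next,
$$
\frac{\lambda(B,\Omega)}{\lambda(B,D_R)}-1=\frac{E(S)}{B+E(S)}\big(e^{\mathcal D(B,\Omega)}-1\big).\tag{20}
$$
So (3) follows from (2), Lemma 5(d) and $e^{\mathcal D}-1\ge\mathcal D$. ∎

## 6. Upper bounds and optimality

We use a trial function that is constant on the level lines of the torsion function. Such trial functions were used for the magnetic Neumann problem in [KL] and [CLPS].

**Lemma 8.** Let $\Omega$ be a smooth bounded simply connected domain, and let $\theta=4R^{-2}\max u$. Then $0<\theta\le1$, and
$$
\mathcal D(B,\Omega)\le\frac b2(1-\theta)+7\log\frac1\theta .
$$

*Proof.* Let $S=R^2/4$, and let $p,M,N,E$ be as in Section 2. Use (11) with $v=u$, so that $\gamma=\mu$ and $t_*=\theta S$. It gives $-\mu'\ge4\pi$ almost everywhere. Hence $\mu(t)\le4\pi(S-t)$ on $[0,t_*]$, and $\theta\le1$.

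Since $\Omega$ is simply connected, $\alpha$ is gauge equivalent to $\tilde\alpha=B(\partial_2u,-\partial_1u)$. For real $f\in H_0^1(\Omega)$ we have $\int\nabla(f^2)\cdot\nabla u=\int f^2$, and therefore
$$
\int|(-i\nabla-\tilde\alpha)f|^2-B\int f^2=\int|\nabla f-Bf\nabla u|^2 .
$$
Take $f=e^{-B(S-u)}p(S-u)$, which vanishes on $\partial\Omega$. By the coarea formula and (6), the right side equals
$$
\int_0^{\theta S}e^{-2B(S-t)}p'(S-t)^2\mu(t)\,dt\le4\pi\int_0^SN=4\pi E\int_0^SM .
$$
On the other hand, $-\mu'\ge4\pi$ gives
$$
\int f^2\ge4\pi\int_0^{\theta S}M(S-t)\,dt=4\pi\theta\int_0^SM(S-\theta y)\,dy .
$$
By Lemma 5(b), $M(S-\theta y)\ge\theta^6e^{-2BS(1-\theta)}M(S-y)$ for $0\le y\le S$. Hence
$$
\lambda(B,\Omega)-B\le E\,\theta^{-7}e^{b(1-\theta)/2}.
$$
By (15), this is the claim. ∎

### Proof of Theorem 4

The lower bound follows from (19) and Lemma 7.

For the upper bound, choose $F:D_1\to\Omega$ with $|F'(0)|=a$. For $r<1$, formula (17) shows that the torsion function of $F(D_r)$ is at least $r^2a^2/4$ at $F(0)$. So Lemma 8 applies to $F(D_r)$ with $\theta\ge r^2(1-\eta)$. Now use $\lambda(B,\Omega)\le\lambda(B,F(D_r))$, let $r\uparrow1$, and use the continuity of $E$. ∎

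### Proof of Theorem 2

By scaling, the areas of the examples do not matter.

**Fraenkel asymmetry.** Let $\Omega$ be the centered ellipse with semi-axes $e^{\pm\varepsilon}$. Its torsion function is quadratic, and $\theta=1/\cosh2\varepsilon$. By Lemma 8, $\mathcal D\le C(1+b)\varepsilon^2$.

Both $\Omega$ and $D_1$ are convex and centrally symmetric. By the Brunn–Minkowski inequality, $|\Omega\cap(x+D_1)|$ is therefore largest at $x=0$. In polar coordinates, $\partial\Omega$ is given by $r^2=1+2\varepsilon\cos2\phi+O(\varepsilon^2)$. Hence $\mathcal A_F=2\varepsilon/\pi+O(\varepsilon^2)$. Taking $\varepsilon=1/n$ with $n$ large gives the required sequence.

**Interior deficiency.** Let $\Omega_n=F_n(D_1)$, where
$$
F_n(z)=z-\frac1{2n}\sum_{j=1}^n\frac{z^{2j+1}}{2j+1},\qquad H=\sum_{j=1}^n\frac1{2j+1}\sim\frac12\log n,\qquad d=\frac H{2n}.
$$
On $\overline{D_1}$ we have $|F_n'-1|\le\frac12$. So $F_n$ is injective there, and $\Omega_n$ is smooth and simply connected. Its area is $\pi R_n^2$ with $R_n^2=1+d^2/H$. Since $F_n'(0)=1$, it follows that $\eta(\Omega_n)\le d^2/H\to0$.

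The domain $\Omega_n$ lies in $D_{1+d}$ and omits the two points $F_n(\pm1)=\pm(1-d)$. Suppose that $x_0+D_r\subset\Omega_n$ with $r\ge1-d$. Then $|x_0|\le2d$. Averaging the squared distances from $x_0$ to the two omitted points gives, for large $n$,
$$
r^2\le(1-d)^2+4d^2\le(1-d/2)^2 .
$$
Since $R_n\ge1$, we conclude that $\mathcal A_I(\Omega_n)\ge d/2$. Also $\log(2e/d)\sim2H$. So for large $n$,
$$
G(\Omega_n)\ge\frac{d^2}{4\log(2e/d)}\ge\frac{d^2}{9H}\ge\frac{\eta(\Omega_n)}9 .
$$
Theorem 4 now gives $\mathcal D\le C(1+b)G(\Omega_n)$, and Lemma 7 gives $G(\Omega_n)\le6\eta(\Omega_n)\to0$.

**The remaining assertions.** Rescale either sequence to area $\pi R^2$ and fix $B$. Then $\mathcal D(B,\Omega_n)\to0$. By (20) and Lemma 5(d),
$$
\limsup_{n\to\infty}\frac1{G(\Omega_n)}\Big(\frac{\lambda(B,\Omega_n)}{\lambda(B,D_R)}-1\Big)\le32C(1+b)^2e^{-b/2}.
$$
Together with (3), this determines the best coefficient up to universal factors. For the second sequence, $G(\Omega_n)/\mathcal A_I(\Omega_n)^2\to0$. So no remainder of the form $c\mathcal A_I^2$ is possible. ∎

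## 7. An application to higher eigenvalues

Let $\lambda_n(B,\Omega)$ denote the $n$-th magnetic Dirichlet eigenvalue. Lotoreichik and Morin [LM] proved that a bounded simply connected domain with $\lambda_n(B,\Omega)\le\lambda_n(B,D_R)$ satisfies $\mathcal A_F\le C_n(b^{-1}\log b)^{1/3}$ for large $b$. Theorem 1 improves this rate and removes the assumptions on $\Omega$.

**Corollary 9.** For each $n$ there are constants $b_n,C_n$ such that, if $b\ge b_n$ and $\lambda_n(B,\Omega)\le\lambda_n(B,D_R)$, then
$$
\mathcal A_F(\Omega)\le C_n\Big(\frac{\log b}{b}\Big)^{1/2}.
$$

*Proof.* By [LM, §3], for large $b$ we have $R^2(\lambda_n(B,D_R)-B)\le C_n'b^{n+1}e^{-b/2}$. Since $\lambda(B,\Omega)\le\lambda_n(B,D_R)$, this bound, (10) and (15) give $\mathcal D(B,\Omega)\le(n-1)\log b+C_n''$. Now apply (2). ∎
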